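# Short proofs of the Benedikter–Sok–Solovej theorems on the Bogoliubov–de Gennes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedikter, Sok and Solovej proved that the Bogoliubov–de Gennes equations are globally well-posed in the energy space, for a class of interactions that includes the Coulomb potential. The main difficulty is that the nonlinearity loses a derivative. We show that the substitution $\eta=\gamma-\alpha\alpha^*$ removes this loss. Picard iteration then works in the energy space itself, and the energy can be differentiated without regularizing the equation. We also give one short proof, for fermions and bosons, of their theorem that the Dirac–Frenkel principle yields quasifree reduction. It rests on the fact that a nonnegative function has zero derivative where it vanishes.

## 1. Results

The paper [BSS] has two principal results: global well-posedness (Theorem 5.6) and the derivation of quasifree reduction (Theorems 3.2, 3.4 and 4.2). We prove both at full strength, as Theorems A and B. The two proofs are independent.

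### Setting

Operators act on $L^2(\mathbb R^3)$. We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ for the trace, Hilbert–Schmidt and operator norms. We identify $\mathfrak S_2$ with $L^2(\mathbb R^6)$ through integral kernels, so $\langle a,b\rangle=\operatorname{tr}a^*b$. Put $M=(1-\Delta)^{1/2}$ and $U_t=e^{it\Delta}$. As in [BSS], we assume that

$$V\text{ is real and even},\qquad V^2\le C_V^2(1-\Delta).\tag{1}$$

The symbol $\lesssim$ hides constants depending only on $C_V$.

Let $X=\mathfrak S_1\times\mathfrak S_2$. The *energy space* is the real Banach space $Y=Y_1\times Y_2\subset X$, where

$$Y_1=\{\gamma=\gamma^*:\ \|M\gamma M\|_1<\infty\},\qquad Y_2=\{\alpha=-\alpha^T:\ \|\alpha\|_{H^1(\mathbb R^6)}<\infty\}.$$

The norm $\|a\|_{H^1}$ is equivalent to $\|Ma\|_2+\|aM\|_2$. We call $\omega=(\gamma,\alpha)$ a *state* if

$$0\le\Gamma\le1,\qquad \Gamma=\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\bar\gamma\end{pmatrix}.$$

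With $\rho_\gamma(x)=\gamma(x,x)$, define

$$\Pi(a)(x,y)=V(x-y)a(x,y),\qquad W(\gamma)=V*\rho_\gamma-\Pi(\gamma).$$

We abbreviate $W=W(\gamma)$ and $\Pi=\Pi(\alpha)$. Let $h_0=-\Delta_x-\Delta_y$ and $h=h_0+V(x-y)$ act on kernels. The Bogoliubov–de Gennes equations are

$$i\dot\gamma=[-\Delta,\gamma]+R,\qquad i\dot\alpha=h\alpha+K,\tag{2}$$

where

$$R=[W,\gamma]+\Pi\alpha^*-\alpha\Pi^*,\qquad K=W\alpha+\alpha\overline W-\gamma\Pi-\Pi\bar\gamma .$$

Note that $K=G-G^T$ with $G=W\alpha-\gamma\Pi$. A *mild solution* is a solution of

$$\omega_t=S(t)\omega_0-i\int_0^tS(t-s)(R_s,K_s)\,ds,\qquad S(t)(\gamma,\alpha)=(U_t\gamma U_t^*,\,e^{-ith}\alpha),\tag{3}$$

with the integral taken in $X$. The energy is

$$\mathcal E=\operatorname{tr}M\gamma M-\operatorname{tr}\gamma+\tfrac12\operatorname{tr}W\gamma+\tfrac12\langle\Pi,\alpha\rangle .$$

**Theorem A.** *Assume (1), and let $\omega_0\in Y$ be a state.*

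1. *There is a unique mild solution $\omega\in C(\mathbb R,Y)$.*
2. *$\Gamma_t$ is unitarily equivalent to $\Gamma_0$, and $\operatorname{tr}\gamma$ and $\mathcal E$ are conserved.*
3. *If $[\Delta,\gamma_0]\in\mathfrak S_1$ and $\alpha_0\in H^2(\mathbb R^6)$, then $\omega\in C^1(\mathbb R,X)$ and (2) holds in $X$.*
4. *The map $\omega_0\mapsto\omega_t$ is Lipschitz in the $Y$-norm on bounded sets of states, uniformly for bounded $t$.*

**Theorem B.** *The Dirac–Frenkel principle for reduced density matrices gives exactly the equations of quasifree reduction. This holds for Slater determinants, for fermionic pure quasifree states with pairing, and for bosonic Bogoliubov states.*

The terms in Theorem B are defined in Section 3.

### Previous work

Parts 1–3 of Theorem A, and Theorem B, are due to [BSS]. The Hartree–Fock case $\alpha=0$ is classical; see for example [BDF]. Pseudo-relativistic and bosonic analogues are treated in [HLLS] and [BBCFS]. Dong [D] used dispersive estimates to reach positive potentials as singular as $|x|^{-2+\varepsilon}$; see the account in [CLS]. We do not address that extension. For related variational principles on Gaussian states, see [KO] and [H+].

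The obstacle in Theorem A is the term $\Pi\alpha^*-\alpha\Pi^*$. Since $\Pi$ is in general only in $L^2(\mathbb R^6)$, the two products cannot be estimated in the norm of $Y_1$. A footnote in [BSS, §5.1] therefore doubts that a fixed-point scheme works in the energy space.

The proof in [BSS] constructs local solutions in a larger space $\mathcal Z$ and then works its way back to $Y$. This requires a cut-off equation, a convergence proof using strong resolvent convergence and a second cut-off, Fatou's lemma, time reversal, weak-$*$ compactness and the Radon–Riesz property of $\mathfrak S_1$. Positivity is obtained from the Kato–Yosida theorem and approximation by regular data.

### What is new

The troublesome term is, up to harmless terms, the time derivative of $\alpha\alpha^*$ in the interaction picture. It therefore disappears from the equation for

$$\eta=\gamma-\alpha\alpha^* .$$

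This makes the space $\mathcal Z$ and all the steps just listed unnecessary. It also gives part 4 of Theorem A, and local well-posedness in $Y$ for data that are not states. Neither is in [BSS].

For Theorem B, one positivity argument replaces the computations with Bogoliubov transformations and the three tangent-space lemmas of [BSS].

To my knowledge both arguments are new in this setting, but several ingredients are known:

- Quadratic changes of unknown are the normal form method of Shatah [Sh]. The operator $\gamma-\alpha\alpha^*$ appears in static energy estimates, for example in [BHS].
- Deriving conservation laws directly from the integral equation is an idea of Ozawa [O].
- The bounds of Lemma 1, the use of $e^{-ith}$, the coercivity of the energy and the conjugation curve in Section 3 have counterparts in [BSS]. They are proved again here.
- The difference-quotient argument in Step 6 goes back to Segal [Se].

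Besides textbook operator theory, we use two standard facts.

**Picard iteration** [Se]. Let $S$ be a bounded strongly continuous group on a Banach space, and let $N$ be a map of that space into itself that is Lipschitz on bounded sets. Then $u_t=S(t)u_0+\int_0^tS(t-s)N(u_s)\,ds$ has a unique maximal continuous solution, which is global if it is bounded. Solutions staying in a fixed ball satisfy $\|u_t-v_t\|\le Ce^{C|t|}\|u_0-v_0\|$.

**Dyson series** [RS, Theorem X.69]. If $B_t$ is a strongly continuous family of bounded self-adjoint operators, there are unitaries $\mathcal U_t$ with $\mathcal U_0=1$ and $i\partial_t\mathcal U_tf=B_t\mathcal U_tf$ for all $f$.

## 2. Proof of Theorem A

### Step 1. Bounds on the mean fields

**Lemma 1.** *Let $a\in H^1(\mathbb R^6)$, and let $\gamma=\gamma^*$ with $M\gamma\in\mathfrak S_1$. Then*

$$\|\Pi(a)\|_2\lesssim\|a\|_{H^1},\qquad \|W(\gamma)\|\lesssim\|M\gamma\|_1,\tag{4}$$

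$$\|\Pi(a)M^{-1}\|_2\lesssim\|a\|_2,\qquad \|W(\gamma)M^{-1}\|\lesssim\|\gamma\|_1,\tag{5}$$

$$\|M\Pi(a)M^{-1}\|\lesssim\|a\|_{H^1},\qquad \|MW(\gamma)M^{-1}\|\lesssim\|M\gamma\|_1.\tag{6}$$

Since $\Pi(a)^*=\Pi(a^*)$ and $W^*=W$, the adjoint bounds hold too.

*Proof.* Let $V_z=V(\cdot-z)$. By (1), $\|V_zM^{-1}\|\le C_V$ for all $z$. Hence $V(x-y)M_y^{-1}$ and its adjoint are bounded on $L^2(\mathbb R^6)$. As $M_y^{\pm1}a=aM^{\pm1}$, this proves (4) and (5) for $\Pi$, including the term $\Pi(\gamma)$ in $W(\gamma)$.

For the term $V*\rho_\gamma$, use the inequality $\|\rho_A\|_{L^1}\le\|A\|_1$:

$$|V*\rho_\gamma(z)|\le\|V_z\rho_\gamma\|_{L^1}\le\|V_z\gamma\|_1\lesssim\|M\gamma\|_1,$$

$$\|(V*\rho_\gamma)f\|\le\int|\rho_\gamma(z)|\,\|V_zf\|\,dz\lesssim\|\gamma\|_1\|Mf\|.$$

For (6), let $T$ be translation by $z$. Then $\|(T-1)M^{-1}\|\le|z|$, so $\|T\gamma T^*-\gamma\|_1\le2|z|\,\|M\gamma\|_1$. Since $TW(\gamma)T^*=W(T\gamma T^*)$,

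$$(T-1)W(\gamma)f=W(T\gamma T^*-\gamma)\,Tf+W(\gamma)(T-1)f .$$

By (5) and (4), the right side has norm $\lesssim|z|\,\|M\gamma\|_1\|Mf\|$. The difference-quotient characterization of $H^1$ gives (6) for $W$. The same argument works for $\Pi$, because $\|TaT^*-a\|_2\lesssim|z|\,\|a\|_{H^1}$. ∎

By (4) and the Kato–Rellich theorem, $h$ is self-adjoint on $H^2$ and bounded below, with form domain $H^1$. It commutes with transposition because $V$ is even. Also $U_t$ commutes with $M$. Thus $S$ is a bounded strongly continuous group on $Y$, and an isometric one on $X$. On $Y_2$, the group $e^{-ith}$ preserves the form of $1+h/2$, which is

$$q(a,b)=\langle Ma,Mb\rangle+\tfrac12\langle\Pi(a),b\rangle .$$

### Step 2. The substitution

Since $M\alpha\alpha^*M=(M\alpha)(M\alpha)^*$, the map

$$\omega=(\gamma,\alpha)\longmapsto u=(\eta,\alpha),\qquad\eta=\gamma-\alpha\alpha^*,$$

is a bijection of $Y$. Both it and its inverse are continuous real polynomials. Put

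$$L=W\gamma-K\alpha^* .$$

**Lemma 2.** *Let $I\ni0$ be an interval. A curve $\omega\in C(I,Y)$ solves (3) if and only if*

$$u_t=S(t)u_0-i\int_0^tS(t-s)(L_s-L_s^*,\,K_s)\,ds.\tag{7}$$

*Proof.* By (4), $\Pi$ and $K$ are continuous in $\mathfrak S_2$, and $R$ and $L$ are continuous in $\mathfrak S_1$. The second components of (3) and (7) coincide, so we may assume that this equation holds. It says that $i\partial_t(e^{ith}\alpha)=e^{ith}K$ in $\mathfrak S_2$.

For $\phi\in H^2(\mathbb R^6)$ let $\phi_t=e^{-ith_0}\phi$. Then $\partial_t(e^{ith}\phi_t)=ie^{ith}\Pi(\phi_t)$, and so

$$i\partial_t\langle\phi_t,\alpha\rangle=i\partial_t\langle e^{ith}\phi_t,e^{ith}\alpha\rangle=\langle\phi_t,\Pi+K\rangle .$$

Integrate in $t$ and use the density of $H^2$. Since $e^{ith_0}a=U_t^*aU_t^*$, we obtain

$$i\partial_t(U_t^*\alpha U_t^*)=U_t^*(\Pi+K)U_t^*\quad\text{in }\mathfrak S_2.\tag{8}$$

Now $U_t^*\alpha\alpha^*U_t=(U_t^*\alpha U_t^*)(U_t^*\alpha U_t^*)^*$. The product rule gives, in $\mathfrak S_1$,

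$$i\partial_t(U_t^*\alpha\alpha^*U_t)=U_t^*\big((\Pi+K)\alpha^*-\alpha(\Pi+K)^*\big)U_t=U_t^*\big(R-(L-L^*)\big)U_t .$$

The first component of (3) says that

$$i\partial_t(U_t^*\gamma U_t)=U_t^*RU_t\quad\text{in }\mathfrak S_1.\tag{9}$$

By subtraction, this is equivalent to $i\partial_t(U_t^*\eta U_t)=U_t^*(L-L^*)U_t$, which is the first component of (7). ∎

### Step 3. Local solutions in the energy space

Equation (7) loses no derivative. Indeed, by (4) and (6), the four products

$$M(W\alpha)=(MWM^{-1})(M\alpha),\qquad (W\alpha)M=W(\alpha M),$$

$$M(\gamma\Pi)=(M\gamma)\Pi,\qquad (\gamma\Pi)M=(\gamma M)(M^{-1}\Pi M)$$

define bounded bilinear maps $Y\times Y\to\mathfrak S_2$. So $K=G-G^T$ is a continuous polynomial from $Y$ to $Y_2$. Consequently

$$MLM=(MWM^{-1})(M\gamma M)-(MK)(M\alpha)^*$$

is a continuous polynomial from $Y$ to $\mathfrak S_1$.

Thus $N(u)=-i(L-L^*,K)$ is a continuous polynomial from $Y$ to $Y$, and so is Lipschitz on bounded sets. By Picard iteration and Lemma 2, every $\omega_0\in Y$ has a unique maximal mild solution $\omega\in C(I,Y)$.

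### Step 4. Conservation laws

**Particle number.** We have $\operatorname{tr}R=0$, because $W$ is bounded and $\operatorname{tr}\Pi\alpha^*=\iint V(x-y)|\alpha(x,y)|^2$ is real. By (9), $\operatorname{tr}\gamma$ is constant.

**Spectrum.** Block multiplication gives

$$[B,\Gamma]=\begin{pmatrix}R&\Pi+K\\-(\Pi+K)^*&\overline R\end{pmatrix},\qquad\text{where }B=\begin{pmatrix}W&\Pi\\ \Pi^*&-\overline W\end{pmatrix}.$$

Let $D_t=\operatorname{diag}(U_t,U_t^*)$, $\tilde\Gamma=D_t^*\Gamma D_t$ and $\tilde B=D_t^*BD_t$. Equations (8) and (9) say that $i\partial_t\tilde\Gamma=[\tilde B,\tilde\Gamma]$ in operator norm.

By (4), $\tilde B$ is bounded, self-adjoint and strongly continuous in $t$. Let $\mathcal U_t$ be its Dyson propagator. Then $\partial_t\langle\mathcal U_tf,\tilde\Gamma_t\,\mathcal U_tg\rangle=0$ for all $f,g$. Hence $\Gamma_t=(D_t\mathcal U_t)\Gamma_0(D_t\mathcal U_t)^*$.

**Energy.** In the new variables,

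$$\mathcal E+\operatorname{tr}\gamma=\operatorname{tr}M\eta M+q(\alpha,\alpha)+\tfrac12\operatorname{tr}W\gamma .$$

The first two terms are smooth functions of $u\in Y$, and each is invariant under $S$. By (7) and Step 3,

$$S(-\tau)u_{t+\tau}=u_t-i\tau(L-L^*,K)+o(\tau)\quad\text{in }Y.$$

Therefore

$$\partial_t\operatorname{tr}M\eta M=2\operatorname{Im}\operatorname{tr}MW\gamma M-2\operatorname{Im}\langle M\alpha,MK\rangle,\tag{10}$$

$$\partial_t\,q(\alpha,\alpha)=2\operatorname{Im}q(\alpha,K)=2\operatorname{Im}\langle M\alpha,MK\rangle+2\operatorname{Im}\langle\Pi,W\alpha\rangle.\tag{11}$$

In (11) we used that $\langle\Pi,K\rangle=2\langle\Pi,G\rangle$, by antisymmetry of $\Pi$, and that $\langle\Pi,\gamma\Pi\rangle$ is real.

For the third term we need an identity for the free flow. Let $A=A^*$ and $MAM^{-1}$ be bounded, and let $\gamma\in Y_1$. Then

$$\operatorname{tr}A(U_\tau\gamma U_\tau^*-\gamma)=-2\int_0^\tau\operatorname{Im}\operatorname{tr}\big(MAU_r\gamma U_r^*M\big)\,dr.\tag{12}$$

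For $\gamma=|f\rangle\langle f|$ with $f\in H^2$, this is the integral of
$$\partial_r\langle U_rf,AU_rf\rangle=-2\operatorname{Im}\langle MU_rf,MAU_rf\rangle.$$
Such $\gamma$ span a dense subspace of $Y_1$, and both sides of (12) are continuous on $Y_1$. This proves (12).

Since $V$ is even, $\operatorname{tr}W(\gamma)\gamma'$ is symmetric in $\gamma$ and $\gamma'$. So the increment of $\frac12\operatorname{tr}W\gamma$ from $t$ to $t+\tau$ equals

$$\operatorname{tr}A_\tau(\gamma_{t+\tau}-\gamma_t),\qquad A_\tau=\tfrac12(W_t+W_{t+\tau}).$$

By Lemma 1, $A_\tau\to W_t$ and $MA_\tau M^{-1}\to MW_tM^{-1}$ in norm as $\tau\to0$. By (3), $\gamma_{t+\tau}=U_\tau\gamma_tU_\tau^*-i\tau R_t+o(\tau)$ in $\mathfrak S_1$. Hence (12) gives

$$\partial_t\,\tfrac12\operatorname{tr}W\gamma=-2\operatorname{Im}\operatorname{tr}MW\gamma M-i\operatorname{tr}WR=-2\operatorname{Im}\operatorname{tr}MW\gamma M-2\operatorname{Im}\langle\Pi,W\alpha\rangle,\tag{13}$$

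where we used $\operatorname{tr}W[W,\gamma]=0$. The right sides of (10), (11) and (13) add up to zero, so $\mathcal E$ is conserved.

### Step 5. Global existence

Let $\omega_0$ be a state. By Step 4, so is $\omega_t$. The upper left block of $\Gamma^2\le\Gamma$ reads $\gamma^2+\alpha\alpha^*\le\gamma$. In particular $\gamma\ge0$. With $n=\operatorname{tr}\gamma$ and $k=\operatorname{tr}M\gamma M=\|\gamma\|_{Y_1}$, we get

$$\|\alpha\|_2^2\le n,\qquad\|\alpha M\|_2^2=\|M\alpha\|_2^2\le k,\qquad\|M\gamma\|_1\le\|M\gamma^{1/2}\|_2\|\gamma^{1/2}\|_2=\sqrt{nk}.$$

By (4) and the definition of $\mathcal E$,

$$k\le\mathcal E+n+C(1+n)\sqrt{nk},\qquad\text{so}\qquad k\le2(\mathcal E+n)+C^2n(1+n)^2 .$$

Since $n$ and $\mathcal E$ are conserved, $\omega_t$ and $u_t$ stay in a ball of $Y$ whose radius is controlled by $\|\omega_0\|_Y$. By the Picard theorem, the solution is global and depends on $\omega_0$ in a Lipschitz way. This proves parts 1, 2 and 4.

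### Step 6. Strong solutions

Write $-i(R,K)=b(\omega,\omega)$ with $b$ symmetric and real-bilinear. Up to adjoints, transposes and exchange of the indices, $b(\omega_1,\omega_2)$ is built from the products

$$W(\gamma_1)\gamma_2,\quad\Pi(\alpha_1)\alpha_2^*\quad\text{in }\mathfrak S_1,\qquad\qquad W(\gamma_1)\alpha_2,\quad\gamma_2\Pi(\alpha_1)\quad\text{in }\mathfrak S_2 .$$

By (4), each has norm $\lesssim\|\omega_1\|_Y\|\omega_2\|_X$. Inserting $M^{-1}M$ or $MM^{-1}$ between the factors and using (5), each also has norm $\lesssim\|\omega_1\|_X\|\omega_2\|_Y$. Hence

$$\|b(\omega_1,\omega_2)\|_X\lesssim\|\omega_1\|_Y\|\omega_2\|_X.\tag{14}$$

By (3), the difference quotients $d_\tau(t)=(\omega_{t+\tau}-\omega_t)/\tau$ satisfy

$$d_\tau(t)=\tau^{-1}(S(\tau)-1)\omega_t+b(\omega_t,\omega_t)+o(1)\quad\text{in }X,\tag{15}$$

$$d_\tau(t)=S(t)d_\tau(0)+\int_0^tS(t-s)\,b\big(\omega_{s+\tau}+\omega_s,\,d_\tau(s)\big)\,ds.\tag{16}$$

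The generator of $S$ on $X$ is $(\gamma,\alpha)\mapsto-i([-\Delta,\gamma],h\alpha)$. Its domain consists of the pairs with $[\Delta,\gamma]\in\mathfrak S_1$ and $\alpha\in H^2$. For the first component, this follows by differentiating and integrating the matrix elements of $U_t\gamma U_t^*$ between $H^2$ functions. So under the hypothesis of part 3, (15) shows that $d_\tau(0)$ converges in $X$ as $\tau\to0$.

Fix $t_0>0$. By (14), (16) and Grönwall's inequality, $d_\tau(t)$ is bounded in $X$ for $|t|\le t_0$ and $0<|\tau|\le1$. Subtracting two copies of (16) then gives

$$\begin{aligned}\|d_\tau(t)-d_\sigma(t)\|_X\le{}&\|d_\tau(0)-d_\sigma(0)\|_X+C\sup_{|s|\le t_0}\|\omega_{s+\tau}-\omega_{s+\sigma}\|_Y\\&+C\Big|\int_0^t\|d_\tau(s)-d_\sigma(s)\|_X\,ds\Big| .\end{aligned}$$

The first two terms on the right tend to zero as $\tau,\sigma\to0$. By Grönwall's inequality, $d_\tau$ converges in $C([-t_0,t_0],X)$. Thus $\omega\in C^1(\mathbb R,X)$. Finally, (15) shows that every $\omega_t$ lies in the domain of the generator and that (2) holds. This completes the proof of Theorem A. ∎

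*Remark.* The proof of (14) uses only $\|M\gamma_1\|_1+\|\alpha_1\|_{H^1}$ in place of $\|\omega_1\|_Y$. This is equivalent to the norm of the space $\mathcal Z$ in [BSS]. Grönwall's inequality in $X$ therefore gives uniqueness in $C(I,\mathcal Z)$ as well.

## 3. Proof of Theorem B

### The two principles

We recall the definitions of [BSS]. Upper signs refer to fermions and lower signs to bosons. On $L^2\oplus L^2$ let $\mathcal J(f,g)=(\bar g,\bar f)$, and put

$$\Sigma=1\quad\text{for fermions},\qquad\Sigma=\operatorname{diag}(-1,1)\quad\text{for bosons}.$$

Let $A(f,g)=a(f)+a^*(\bar g)$. A normalized Fock vector $\psi$ with finite expected particle number has a generalized density matrix $\Gamma_\psi$, defined by

$$\langle F_1,\Gamma_\psi F_2\rangle=\langle A(F_2)\psi,A(F_1)\psi\rangle .$$

For bosons, $\Gamma_\psi$ will denote the truncated matrix, in which $A(F)$ is replaced by $A(F)-\langle\psi,A(F)\psi\rangle$. The condensate $\varphi_\psi$ is defined by $\langle f,\varphi_\psi\rangle=\langle\psi,a(f)\psi\rangle$. In both cases, the definition and the canonical (anti)commutation relations show that $\Gamma=\Gamma_\psi$ satisfies

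$$\Gamma\ge0,\qquad\Gamma\pm\mathcal J\Gamma\mathcal J=\Sigma.\tag{17}$$

The manifold of pure quasifree states is

$$\mathcal M=\{\Gamma=\Gamma^*:\ \Gamma-\operatorname{diag}(0,1)\in\mathfrak S_2,\quad\Gamma\pm\mathcal J\Gamma\mathcal J=\Sigma,\quad\Gamma\Sigma\Gamma=\Gamma\}.$$

The three cases of Theorem B are the following.

| Class of states | Reduced data $m(\psi)$ | Manifold |
|---|---|---|
| Slater determinants | $\gamma_\psi$, the upper left block of $\Gamma_\psi$ | orthogonal projections in $\mathfrak S_2$ |
| Fermionic pure quasifree states | $\Gamma_\psi$ | $\mathcal M$ |
| Bosonic Bogoliubov states | $(\varphi_\psi,\Gamma_\psi)$ | $L^2\times\mathcal M$ |

Tangent vectors are velocities of curves in the manifold that are differentiable in the ambient Hilbert norm ($\mathfrak S_2$, or $L^2\oplus\mathfrak S_2$).

Let $H$ be self-adjoint and conserve the particle number. For a point $m$ of the manifold, let $\psi$ be the associated state, and put

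$$v(m)=\partial_s\,m(e^{-isH}\psi)\big|_{s=0}.$$

*Quasifree reduction* is the equation $\dot m=v(m)$. It says that the one- and two-point functions $\langle\psi,O\psi\rangle$ have time derivative $\langle\psi,[O,-iH]\psi\rangle$. For bosons, the product rule shows that it does not matter whether this is written for truncated or untruncated two-point functions, since they differ by $|\varphi\rangle\langle\varphi|$ and $\varphi\otimes\varphi$.

The *Dirac–Frenkel principle* is the equation $\dot m=\operatorname{proj}(m)\,v(m)$, where $\operatorname{proj}(m)$ is the orthogonal projection onto the tangent space. It presupposes that $v(m)$ exists and lies in the ambient Hilbert space. For us, existence as a weak derivative is enough.

Theorem B is thus the assertion that $v(m)$ is already tangent.

### Positivity forces tangency

**Lemma 3.** *Let $\Gamma(s)$, for $s$ near $0$, be bounded operators satisfying (17), with $\Gamma(0)\in\mathcal M$. Suppose that $\Gamma(s)$ has a weak derivative $\Xi\in\mathfrak S_2$ at $s=0$. Then $\Xi$ is tangent to $\mathcal M$ at $\Gamma(0)$.*

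*Proof.* Put $P=\Sigma\Gamma(0)$ and $Q=\Sigma\Xi$. Since $\Sigma^2=1$ and $\mathcal J\Sigma\mathcal J=\pm\Sigma$, the algebraic conditions defining $\mathcal M$ become

$$P^2=P,\qquad P^*=\Sigma P\Sigma,\qquad\mathcal JP\mathcal J=1-P.\tag{18}$$

Likewise (17) gives $Q^*=\Sigma Q\Sigma$ and $\mathcal JQ\mathcal J=-Q$.

For each $F$, the function $s\mapsto\langle(1-P)F,\Gamma(s)(1-P)F\rangle$ is nonnegative and vanishes at $s=0$. So its derivative there is zero. This gives $(1-P)^*\Xi(1-P)=0$, that is,

$$(1-P)Q(1-P)=0 .$$

Conjugating by $\mathcal J$ gives $PQP=0$. These two identities imply that $\Lambda=[Q,P]\in\mathfrak S_2$ satisfies $[\Lambda,P]=Q$.

Moreover $\Lambda^*=-\Sigma\Lambda\Sigma$ and $\mathcal J\Lambda\mathcal J=\Lambda$. Hence $e^{s\Lambda}Pe^{-s\Lambda}$ satisfies (18) for all real $s$, and it differs from $P$ by a power series converging in $\mathfrak S_2$. So $\Sigma e^{s\Lambda}Pe^{-s\Lambda}$ is a smooth curve in $\mathcal M$ through $\Gamma(0)$, with velocity $\Sigma Q=\Xi$. ∎

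*Proof of Theorem B.* Apply Lemma 3 to $\Gamma(s)=\Gamma_{e^{-isH}\psi}$. This settles fermions with pairing. It also settles bosons, because every vector is tangent to the factor $L^2$.

For Slater determinants, let $\gamma(s)=\gamma_{e^{-isH}\psi}$, $P=\gamma(0)$ and $Q=\gamma'(0)$. Since $\gamma(s)\ge0$ and $1-\gamma(s)\ge0$, the same argument gives $(1-P)Q(1-P)=0=PQP$. With $\Lambda=[Q,P]=-\Lambda^*$, the curve of orthogonal projections $e^{s\Lambda}Pe^{-s\Lambda}$ has velocity $Q$.

In all three cases $\operatorname{proj}(m)\,v(m)=v(m)$, so the two principles give the same equation. ∎

## References

- **[BBCFS]** V. Bach, S. Breteaux, T. Chen, J. Fröhlich, I. M. Sigal, *The time-dependent Hartree–Fock–Bogoliubov equations for bosons*, J. Evol. Equ. 22 (2022); arXiv:1602.05171.
- **[BDF]** A. Bove, G. Da Prato, G. Fano, *On the Hartree–Fock time-dependent problem*, Comm. Math. Phys. 49 (1976).
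- **[BHS]** G. Bräunlich, C. Hainzl, R. Seiringer, *Bogolubov–Hartree–Fock theory for strongly interacting fermions in the low density limit*, arXiv:1511.08047.
- **[BSS]** N. Benedikter, J. Sok, J. P. Solovej, *The Dirac–Frenkel principle for reduced density matrices, and the Bogoliubov–de Gennes equations*, Ann. Henri Poincaré 19 (2018); arXiv:1706.03082.
- **[CLS]** J. J. Chong, L. Lafleche, C. Saffirio, *Semiclassical limit of the Bogoliubov–de Gennes equation*, arXiv:2403.15880.
- **[D]** X. Dong, *Dynamics of Fermionic Many-Body Systems*, Ph.D. thesis, University of Maryland, 2021.
- **[H+]** L. Hackl, T. Guaita, T. Shi, J. Haegeman, E. Demler, J. I. Cirac, *Geometry of variational methods: dynamics of closed quantum systems*, arXiv:2004.01015.
- **[HLLS]** C. Hainzl, E. Lenzmann, M. Lewin, B. Schlein, *On blowup for time-dependent generalized Hartree–Fock equations*, Ann. Henri Poincaré 11 (2010).
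- **[KO]** C. V. Kraus, T. J. Osborne, *A time-dependent variational principle for dissipative dynamics*, arXiv:1206.3102.
- **[O]** T. Ozawa, *Remarks on proofs of conservation laws for nonlinear Schrödinger equations*, Calc. Var. Partial Differential Equations 25 (2006).
- **[RS]** M. Reed, B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press, 1975.
- **[Se]** I. Segal, *Non-linear semi-groups*, Ann. of Math. 78 (1963).
- **[Sh]** J. Shatah, *Normal forms and quadratic nonlinear Klein–Gordon equations*, Comm. Pure Appl. Math. 38 (1985).
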